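\documentclass[11pt,oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\title{Exact continued-fraction model for relativistic isothermal gas clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve Einstein's equations for the regular static gas sphere with $p=c_s^2\rho$, for every sound speed $0<c_s\le1$. In a suitable radial variable the metric potential is a Stieltjes continued fraction, whose coefficients are positive and follow from an explicit recursion. We prove that it converges at every radius and that consecutive convergents enclose the solution, and we give an explicit error bound. The same holds for Emden's Newtonian isothermal function. This proves the global convergence of its Euler-transformed series, which had been observed numerically. In a cold cloud all circular orbits are stable, but their angular velocity is not constant.
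\end{abstract}

\section{Introduction}

Barta \cite{barta} proposed a relativistic model of a cold interstellar cloud, built from a generating function, and concluded that its circular orbits are stable and form a rigid rotation. The isothermal law holds in that model only approximately. Its final line element also has $g_{rr}<1$, which corresponds to a negative enclosed mass. Here we impose the isothermal law exactly.

The regular isothermal sphere has been studied numerically and qualitatively since Klein \cite{klein}; see Chandrasekhar \cite{chandra} and Collins \cite{collins}. Ivanov \cite{ivanov} raised the question of an explicit expression for it and reduced the problem to an Abel equation. Iacono and Llibre \cite{iacono} wrote the equations in Lotka--Volterra form and showed that they have no Liouvillian first integral for a positive sound speed. A solution by quadratures is therefore not to be expected.

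Power series about the centre are known, for example from Harko and Mak \cite{harko}, but their radius of convergence is finite. In the Newtonian case Hunter \cite{hunter} traced this to a singularity at a negative value of the squared radius, and found by computation that an Euler transformation removes the obstruction. Pad\'e approximants were applied to Newtonian spheres by Pascual \cite{pascual}, to the relativistic isothermal sphere by Saad et al.\ \cite{saad}, and to more general relativistic stars by Luz \cite{luz}. The accuracy of these approximants is assessed against numerical integration. To our knowledge their convergence at all radii has not been proved, even for the Newtonian isothermal sphere. The difficulty is to locate all the complex singularities of a non-integrable equation.

We show that, in the right variable, the principal sheet has no singularity off the negative real axis, and that the potential maps the upper half-plane into itself. The variable comes from Buchdahl's reciprocal transformation \cite{buchdahl}. The passage from such a mapping property to Pad\'e convergence is classical, and was used for the anharmonic oscillator by Loeffel et al.\ \cite{loeffel}. The new step is the proof of this property for the nonlinear field equations.

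\section{Basic properties of a static isothermal cloud}

We use units with $G=c=1$ and the line element
\begin{equation}
\dd\sigma_4^2=-e^{\nu}\dd t^2+e^{\lambda}\dd r^2+r^2(\dd\vartheta^2+\sin^2\vartheta\,\dd\varphi^2).
\end{equation}
The cloud is required to satisfy the following conditions.
\begin{enumerate}
\item The equation of state is $p=c_s^2\rho$, where $\rho$ is the energy density and $0<c_s\le1$.
\item The centre is regular, with pressure $p_c>0$ and density $\rho_c$. Time is normalized by $\nu(0)=0$.
\end{enumerate}
These conditions determine the solution uniquely \cite{rendall}. It is convenient to replace the sound speed by the constants
\begin{equation}
\delta=\frac{c_s^2}{1+5c_s^2}\in\left(0,\tfrac16\right],\qquad
\gamma=\frac1{2\delta}\ge3,\qquad \sigma=1-\frac2\gamma\in\left[\tfrac13,1\right).
\end{equation}
Then $c_s^{-2}=2\gamma-5$, and the equilibrium condition $2\,\dd p=-(\rho+p)\,\dd\nu$ integrates to
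\begin{equation}\label{pressure}
p=p_c\,e^{-(\gamma-2)\nu}.
\end{equation}
The pressure cannot vanish where the metric is regular. The conditions $p(R)=\rho(R)=0$ of \cite{barta} are thus incompatible with the exact equation of state. A cloud of finite radius is a central part of the solution below, confined by the pressure of the surrounding medium.

\section{Field equations and their exact solution}

With $Q=8\pi r^2p$, the remaining independent Einstein equations are
\begin{equation}\label{einstein}
\frac{\dd}{\dd r}\left(re^{-\lambda}\right)=1-(2\gamma-5)Q,\qquad
e^{-\lambda}\left(1+r\frac{\dd\nu}{\dd r}\right)=1+Q.
\end{equation}
Buchdahl's reciprocal metric has area radius $re^{\nu}$. We use its square as the radial variable and rescale the potential:
\begin{equation}
z=e^{2s}=\frac{4\pi p_c}{\delta^2}\,r^2e^{2\nu},\qquad u=\gamma\nu .
\end{equation}
A prime denotes $\dd/\dd s=2z\,\dd/\dd z$. Put
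\[
S=(\ln r)'=1-\nu',\qquad A=e^{-\lambda}/S^2.
\]
By (\ref{pressure}),
\begin{equation}\label{Q}
Q=2\delta^2ze^{-u},\qquad Q'=Q\,(2-\gamma+\gamma S).
\end{equation}
The second equation of (\ref{einstein}) reads $AS=1+Q$. Hence $e^{-\lambda}=(1+Q)^2/A$, whose derivative is $2SQ'-S^2A'$. The first equation now gives $SA'=2Q'-1+AS^2+(2\gamma-5)Q$. After inserting (\ref{Q}) we are left with
\begin{equation}\label{A}
AS=1+Q,\qquad A'=1-A+(2\gamma+1)Q.
\end{equation}
All these steps are reversible when $A,S>0$.

Writing $A=1+2\delta M$ turns (\ref{A}) into
\begin{equation}\label{uM}
M'+M=(1+\delta)\,ze^{-u},\qquad (1+2\delta M)\,u'=M-\delta ze^{-u},
\end{equation}
with $u=M=0$ at $z=0$. This form also makes sense for $\delta=0$. It is then Emden's equation $u_{\xi\xi}+2u_\xi/\xi=e^{-u}$, with $z=\xi^2$.

The first equation of (\ref{uM}) is solved by
\begin{equation}\label{Mint}
M(z)=(1+\delta)\,z\int_0^1\eta^2e^{-u(z\eta^2)}\,\dd\eta .
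\end{equation}
The integrated second equation is then a contraction on the unit ball of bounded holomorphic functions on a small disc about $z=0$. So there are convergent series $u=\sum u_jz^j$, $M=\sum M_jz^j$ and $e^{-u}=\sum e_jz^j$. Their coefficients are polynomials in $\delta$, given by $e_0=1$ and, for $j\ge1$,
\begin{equation}\label{rec}
\begin{gathered}
M_j=\frac{(1+\delta)e_{j-1}}{2j+1},\qquad
2ju_j=M_j-\delta e_{j-1}-4\delta\sum_{i=1}^{j-1}iu_iM_{j-i},\\
je_j=-\sum_{i=1}^{j}iu_ie_{j-i}.
\end{gathered}
\end{equation}
The single function $u$ determines the whole spacetime:
\begin{equation}\label{solution}
r=\frac{\delta\sqrt z\,e^{-2\delta u}}{\sqrt{4\pi p_c}},\qquad
\nu=2\delta u,\qquad
e^{-\lambda}=\frac{(1+2\delta^2ze^{-u})^2}{1+2\delta M},\qquad
\frac{\rho}{\rho_c}=e^{-(1-4\delta)u}.
\end{equation}

Let $m_j=(-1)^ju_{j+1}$. Let $H_j=\det(m_{i+l})$ and $K_j=\det(m_{i+l+1})$, where $0\le i,l<j$, and let $H_0=K_0=1$. Define
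\begin{equation}\label{aj}
a_1=m_0,\qquad a_{2j}=\frac{H_{j-1}K_j}{H_jK_{j-1}},\qquad a_{2j+1}=\frac{H_{j+1}K_{j-1}}{H_jK_j}.
\end{equation}
The first three values are
\begin{gather*}
a_1=\frac{1-2\delta}{6},\qquad a_2=\frac{3+8\delta+20\delta^2}{60},\\
a_3=\frac{51+852\delta+1576\delta^2+2000\delta^3+2800\delta^4}{1260\,(3+8\delta+20\delta^2)}.
\end{gather*}

\begin{theorem}
Let $0\le\delta\le1/6$.
\begin{enumerate}
\item[(i)] There are a number $z_0\ge6/e$ and a finite positive measure $\mu$, whose support lies in $[0,1/z_0]$ and contains $1/z_0$, such that
\begin{equation}\label{stieltjes}
u(z)=z\int\frac{\dd\mu(\tau)}{1+\tau z}.
\end{equation}
In particular $u$ is holomorphic on $\mathbb C\setminus(-\infty,-z_0]$.
\item[(ii)] All the $a_j$ are defined and positive, and
\begin{equation}\label{cf}
u(z)=\cfrac{a_1z}{1+\cfrac{a_2z}{1+\cfrac{a_3z}{1+\cdots}}}
\end{equation}
locally uniformly on this cut plane.
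\item[(iii)] Let $u^{[j]}$ be the convergent that ends with $a_jz$, and let $T_j$ be the Chebyshev polynomial. For every $z>0$ and $j\ge1$,
\begin{equation}\label{error}
u^{[2]}<u^{[4]}<\dots<u<\dots<u^{[3]}<u^{[1]},\qquad
0<\frac{u-u^{[2j]}}{u}\le\frac1{T_j(1+4/z)^2}.
\end{equation}
\item[(iv)] For $\delta>0$ the map $z\mapsto r$ is an increasing bijection of $[0,\infty)$ onto itself. Formulas (\ref{solution}) and (\ref{cf}) give the regular solution of Einstein's equations at all radii.
\end{enumerate}
\end{theorem}

The choice of $z$ matters. For $c_s=1$ the expansion in $R_2=8\pi p_cr^2$ is $\nu=\frac23R_2-\frac4{45}R_2^2+\frac4{405}R_2^3+\cdots$. Its continued fraction has third coefficient $-1/45$, so the theorem would be false in the area radius.

\section{Continuation of the solution to complex radii}

Throughout this section $\delta>0$. The functions $B=1/A$ and $W=Q/A$ satisfy $B+W=S$. By (\ref{Q}) and (\ref{A}) they obey the Lotka--Volterra system
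\begin{equation}\label{LV}
\begin{aligned}
B'&=B\,[\,1-B-(2\gamma+1)W\,],\\
W'&=W\,[\,3-\gamma+(\gamma-1)B-(\gamma+1)W\,].
\end{aligned}
\end{equation}
Two consequences are
\begin{equation}\label{Sprime}
S'=S(1-S)-\gamma(\sigma+S)W,\qquad (\log B)'=1-S-2\gamma W.
\end{equation}

\subsection*{The real axis}

For large negative $s$ we have $B,W>0$, and the positive quadrant is invariant. It contains the equilibrium $W_*=\gamma^{-2}$, $B_*=\sigma-\gamma^{-2}$. Volterra's function
\[
\mathcal V=(\gamma-1)(B-B_*\ln B)+(2\gamma+1)(W-W_*\ln W)
\]
has compact sublevel sets in the quadrant, and
\[
\mathcal V'=-(\gamma-1)(B-B_*)^2-(2\gamma+1)(\gamma+1)(W-W_*)^2 .
\]
So the solution exists for all real $s$ and tends to $(B_*,W_*)$. This limit is the known singular isothermal sphere.

Initially $S<1$, and (\ref{Sprime}) gives $S'<0$ wherever $S=1$. Thus
\begin{equation}\label{real}
0<S<1\quad\text{for real }s,\qquad S\to\sigma\quad\text{as }s\to+\infty .
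\end{equation}
Since $(\ln r)'=S$ and $A>0$, the parametrization (\ref{solution}) covers every radius exactly once and solves (\ref{einstein}). Also $u/\ln z\to1$ as $z\to\infty$.

\subsection*{The maximal strip}

Write $s=x+iy$. The cut plane $z\notin(-\infty,0]$ corresponds to the strip $|y|<\pi/2$. Both ends of this strip are easy to control.

For large negative $x$ the power series converge. They have real coefficients, and both $\nu$ and $1-S$ begin with a positive multiple of $z$. The imaginary part of a real series $cz+O(z^2)$ is $(c+O(z))\Im z$.

For large positive $x$ the point $(B(x),W(x))$ is close to the equilibrium. By continuous dependence on initial data, the solution is holomorphic on the disc $|s-x|<2$ and uniformly close to the equilibrium there.

Hence there is an $X$ such that the solution is holomorphic near $\{|x|\ge X,\ |y|\le\pi/2\}$ and, for $0<y<\pi/2$,
\begin{equation}\label{ends}
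\Im S<0\ \text{ if }x\le-X,\qquad \Im\nu>0\ \text{ if }|x|\ge X .
\end{equation}
At the right end we have used $\partial_y\Im\nu=\Re(1-S)>0$.

Let $h\in(0,\pi/2]$ be the largest number such that $(B,W)$ continues holomorphically to $|y|<h$. Let $\Sigma$ be the upper half $0<y<h$ of this strip. The function $\nu$ continues as a primitive of $1-S$. By (\ref{LV}), neither $B$ nor $W$ has a zero. We take the continuous branches of $\arg B$ and $\arg W$ that vanish on the real axis. Uniformly in $y$,
\begin{equation}\label{limits}
\arg B\to0\ \ (x\to\pm\infty),\qquad
\arg W\to\begin{cases}2y&(x\to-\infty),\\ 0&(x\to+\infty).\end{cases}
\end{equation}
Finally, $Q=W/B$ and (\ref{Q}) give
\begin{equation}\label{theta}
\Theta:=\arg W-\arg B=2y-\gamma\Im\nu .
\end{equation}

\begin{lemma}\label{one}
At no point of $\Sigma$ are $B$ and $W$ both real. Moreover $|\arg B|<\pi$ and $|\arg W|<\pi$ on $\Sigma$.
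\end{lemma}

\begin{proof}
The system (\ref{LV}) is real and autonomous. If $B$ and $W$ were real at one point, they would be real on the whole horizontal line through it. This contradicts $\arg W\to2y\in(0,\pi)$ as $x\to-\infty$.

Suppose that one of the two arguments reaches $\pm\pi$ in $\Sigma$. By (\ref{limits}) and compactness there is a point of least height where this happens. At that point the argument has an extremum along the horizontal line. The corresponding function and its logarithmic derivative are therefore both real there. Since $2\gamma+1\ne0$ and $\gamma-1\ne0$, (\ref{LV}) shows that the other function is real too. This has just been excluded.
\end{proof}

The next lemma is the main step. It uses a quantity that is monotone along the curves on which $S$ is real.

\begin{lemma}\label{two}
$\Im\nu>0$ on $\Sigma$. Consequently $-2\pi<\Theta<2y$ on $\Sigma$.
\end{lemma}

\begin{proof}
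By (\ref{real}), $\partial_y\Im\nu=1-S>0$ on the real axis. Together with (\ref{ends}), this gives $\Im\nu>0$ for all sufficiently small $y>0$ and for $|x|\ge X$. If the claim fails, there is therefore a zero $s_0=x_0+iy_0\in\Sigma$ of $\Im\nu$ of least height, and
\begin{equation}\label{below}
\Im\nu\ge0,\qquad\Theta\le2y_0<\pi\qquad\text{for }0\le y\le y_0 .
\end{equation}
At $s_0$ we have $\partial_x\Im\nu=0$ and $\partial_y\Im\nu\le0$. So $S$ is real there and $S\ge1$. Also $\arg Q=2y_0\in(0,\pi)$, so $B=S/(1+Q)$ has negative imaginary part. Hence $\Im W=-\Im B>0$, and Lemma \ref{one} gives $\arg B(s_0)<0$.

Call a point of $\Sigma$ \emph{admissible} if $S$ is real and positive there and $\Im W>0$. At such a point (\ref{Sprime}) gives
\[
\partial_x\Im S=-\gamma(\sigma+S)\Im W<0 .
\]
Near it, the set $\Im S=0$ is therefore a smooth graph $x=x(y)$ of admissible points. Follow this graph downwards from $s_0$, and let $(y_1,y_0]$, with $y_1\ge0$, be its maximal interval.

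Along the graph $S$ and $\dd S$ are real. The first equation of (\ref{Sprime}) yields
\[
\gamma(\sigma+S)\Im(W\,\dd s)=S(1-S)\,\dd y .
\]
With the second equation and $\nu'=1-S$, we obtain
\[
\frac{\dd\arg B}{\dd y}=\frac{(1-S)(\sigma-S)}{\sigma+S},\qquad
\frac{\dd\Im\nu}{\dd y}=1-S .
\]
The combination $F=(1-\sigma)\Im\nu+(1+\sigma)\arg B$ thus satisfies
\begin{equation}\label{monotone}
\frac{\dd F}{\dd y}=\frac{2\sigma(1-S)^2}{\sigma+S}\ge0 .
\end{equation}
It follows that $F\le F(s_0)<0$ on the whole graph.

Choose a sequence $y\downarrow y_1$ along which $x(y)$ has a limit $x_1$. By (\ref{ends}), $x_1\in[-X,+\infty]$. There are three cases.

If $x_1=+\infty$, then (\ref{limits}) and (\ref{below}) give $\liminf F\ge0$, a contradiction.

If $x_1$ is finite and $y_1=0$, then $F\to0$, again a contradiction.

Otherwise $s_1=x_1+iy_1$ lies in $\Sigma$. At this point $S$ is real, $S\ge0$ and $\Im W\ge0$. By Lemma \ref{one}, in fact $\Im W>0$. If $S=0$, then $W=-B$, and Lemma \ref{one} gives $\Theta=\pi$, contrary to (\ref{below}). So $s_1$ is admissible. The local graph through $s_1$ contains the late points of our sequence and hence continues our graph below $y_1$. This contradicts maximality.

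The bounds on $\Theta$ follow from (\ref{theta}) and Lemma \ref{one}.
\end{proof}

It remains to show that no singularity can occur while these bounds hold. We use a rescaling argument of the kind introduced by Painlev\'e.

\begin{lemma}\label{three}
$h=\pi/2$.
\end{lemma}

\begin{proof}
Suppose that $h<\pi/2$. The ends of the strip are regular, and the solution is symmetric under complex conjugation. So there is a point $s_1$ on the line $y=h$ across which the solution cannot be continued.

The system (\ref{LV}) is quadratic. By Cauchy's existence theorem, a solution with $|B|+|W|\le K$ at some point, where $K\ge1$, is holomorphic on a disc of radius $c/K$ about that point. Here $c>0$ depends only on $\gamma$. Therefore
\[
\max(1,|B|+|W|)\ge c/|s-s_1|\quad\text{on }\Sigma .
\]
On the other hand, $\arg B$ and $\arg W$ are bounded harmonic functions on $|y|<h$. The interior gradient estimate bounds $B'/B$ and $W'/W$ on $\Sigma$ by a multiple of $1/(h-y)$. The linear parts of the two brackets in (\ref{LV}) have determinant $2\gamma^2\ne0$. Therefore
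\[
|B|+|W|\le C/(h-y)\quad\text{on }\Sigma .
\]

By Montel's theorem, the functions $\varepsilon\,(B,W)(s_1+\varepsilon\zeta)$ have locally uniform subsequential limits on $\Im\zeta<0$ as $\varepsilon\downarrow0$. Let $\mathcal L$ be the set of all such limits $(\beta,\omega)$. It is compact and invariant under the rescalings $(\beta,\omega)\mapsto\varepsilon\,(\beta,\omega)(\varepsilon\zeta)$. Every element satisfies $|\beta|+|\omega|\ge c/|\zeta|$ and
\begin{gather*}
\beta_\zeta=-\beta\,[\beta+(2\gamma+1)\omega],\qquad
\omega_\zeta=\omega\,[(\gamma-1)\beta-(\gamma+1)\omega],\\
(\beta+\omega)_\zeta=-(\beta+\omega)\,[\beta+(\gamma+1)\omega].
\end{gather*}
Each of $\beta$, $\omega$ and $\beta+\omega$ thus vanishes either identically or nowhere. We exclude the possibilities in turn.

(a) \emph{Suppose $\omega\equiv0$.} Then $\beta_\zeta=-\beta^2$, and the lower bound forces $\beta=1/\zeta$. By (\ref{Q}), the $\zeta$-derivative of $\log Q(s_1+\varepsilon\zeta)$ tends to $\gamma/\zeta$ along the subsequence. Integrate over arcs of $|\zeta|=1$ whose opening is arbitrarily close to $\pi$. This shows that the oscillation of $\Theta$ on $\Sigma$ is at least $\gamma\pi\ge3\pi$. By Lemma \ref{two} it is at most $2\pi+2h<3\pi$, a contradiction.

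(b) \emph{Suppose $\beta+\omega\equiv0$.} Then $\omega_\zeta=-2\gamma\omega^2$, and the lower bound forces $\omega=-\beta=1/(2\gamma\zeta)$. Evaluate this at $\zeta=-i$. By Lemma \ref{one}, $\arg W\to\pi/2$ and $\arg B\to-\pi/2$ at the points $s_1-i\varepsilon$ of the subsequence. So $\Theta\to\pi$, whereas $\Theta<2h<\pi$.

(c) \emph{Suppose that none of the three functions vanishes.} The equations show that
\[
I=|\omega|\,|\beta+\omega|^{2\gamma}\,|\beta|^{-\gamma-1}
\]
is constant. Rescaling by $\varepsilon$ replaces $I$ by $\varepsilon^\gamma I$. Letting $\varepsilon\downarrow0$, we obtain an element of $\mathcal L$ with $\omega\,(\beta+\omega)\equiv0$. This was excluded in (a) and (b).

(d) \emph{Hence every element of $\mathcal L$ has $\beta\equiv0$.} The equation for $\omega$ and the lower bound then give $\omega=1/((\gamma+1)\zeta)$. So $\mathcal L$ has a single element. Along $s=s_1-i\varepsilon$ we therefore have, as $\varepsilon\downarrow0$,
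\[
(s-s_1)B\to0,\qquad (s-s_1)W\to\frac1{\gamma+1}.
\]
The first equation of (\ref{LV}) now gives
\[
\frac{\dd\ln(\varepsilon|B|)}{\dd\ln\varepsilon}
=1+\Re\frac{(s-s_1)B'}{B}\longrightarrow1-\frac{2\gamma+1}{\gamma+1}<0 .
\]
This implies $\varepsilon|B|\to\infty$, which contradicts $(s-s_1)B\to0$.
\end{proof}

\section{Convergence and error bounds}

We now complete the proof of the theorem. Two classical results are needed.
\begin{enumerate}
\item \emph{Nevanlinna's representation} \cite[Ch.~6]{schilling}. Suppose that a function is holomorphic off $(-\infty,-\epsilon]$, real on $(-\epsilon,\infty)$, zero at the origin, and has non-negative imaginary part in the upper half-plane. Then it has the form (\ref{stieltjes}) with a finite positive measure on $[0,1/\epsilon]$.
\item \emph{The theorems of Stieltjes and Markov} \cite[Ch.~5]{baker}. Suppose that the support of $\mu$ is an infinite subset of $[0,1/z_0]$. Then the numbers (\ref{aj}) formed from its moments are positive, and (\ref{cf}) converges to (\ref{stieltjes}) locally uniformly off $(-\infty,-z_0]$. For $z>0$ the convergents are ordered as in (\ref{error}). Moreover $u^{[2j]}=z\,G_j[1/(1+\tau z)]$, where $G_j$ is the $j$-point Gauss rule of $\mu$. This rule has positive weights and is exact up to degree $2j-1$.
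\end{enumerate}

\paragraph{The representation.}
Let $\delta>0$. By Lemmas \ref{two} and \ref{three}, $u$ is holomorphic off $(-\infty,0]$ and has positive imaginary part in the upper half-plane. It is also given by a real power series near the origin. The first result therefore yields (\ref{stieltjes}), with moments $m_j$. Since $m_1>0$, we can define $z_0$ by $1/z_0=\max\operatorname{supp}\mu$. Then $z_0$ is the radius of convergence of the series, and $-z_0$ is a singular point.

\paragraph{The bound on $z_0$.}
For $0<q<z_0$ put $U(q)=-u(-q)$ and $V=qe^{U}$. By (\ref{stieltjes}), $U$ is increasing. So (\ref{Mint}) gives $0<-M(-q)\le(1+\delta)V/3$, and hence
\[
-M-\delta V\le V/3,\qquad 1+2\delta M\ge1-V/6 .
\]
As long as $V<6$, the second equation of (\ref{uM}) implies $qU_q\le(V/6)/(1-V/6)$. Thus
\[
q\frac{\dd}{\dd q}\ln\frac{Ve^{-V/6}}{q}=\left(1-\frac V6\right)(1+qU_q)-1\le0,
\]
which gives $Ve^{-V/6}\le q$.

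If $z_0<6/e$, then $V$ stays below a constant smaller than $6$ on $(0,z_0)$. In that case $u$ and $M$ have finite limits at $-z_0$, with $1+2\delta M>0$. The system (\ref{uM}) is regular at such a point, so $u$ continues across it. This contradiction shows that $z_0\ge6/e$.

\paragraph{The Newtonian case.}
The measures obtained for $\delta>0$ are supported in $[0,e/6]$ and have mass at most $1/6$. Their moments are polynomials in $\delta$. A weak limit as $\delta\downarrow0$ therefore has the moments of the series with $\delta=0$. This proves (i) for Emden's function as well.

\paragraph{The continued fraction.}
If the support of $\mu$ were finite, $u$ would be rational. For $\delta>0$ this contradicts $u/\ln z\to1$. For $\delta=0$, (\ref{uM}) would make $e^{-u}$ rational too, which is impossible for a non-constant rational $u$. The second classical result now gives (ii) and the ordering in (iii). Together with (\ref{real}) it also gives (iv).

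For the error bound, fix $z>0$ and let
\[
\Pi(\tau)=\frac{T_j(1-2z_0\tau)}{T_j(1+2z_0/z)}.
\]
Since $\Pi(-1/z)=1$, the quotient $(1-\Pi^2)/(1+\tau z)$ is a polynomial of degree $2j-1$, which $G_j$ integrates exactly. Hence
\[
u-u^{[2j]}=z\int\frac{\Pi^2\,\dd\mu}{1+\tau z}-z\,G_j\!\left[\frac{\Pi^2}{1+\tau z}\right]
\le\frac{u}{T_j(1+2z_0/z)^2}.
\]
As $z_0>2$, this proves (\ref{error}) and completes the proof of the theorem. \hfill$\square$

\medskip
The bound (\ref{error}) decays geometrically in $j$ and does not depend on the sound speed. Each of $r$, $\nu$, $\rho$, $Q$ and $M$ depends monotonically on $u$ through (\ref{Q}), (\ref{Mint}) and (\ref{solution}). Two consecutive convergents therefore give upper and lower bounds for all these quantities, and hence for $\lambda$ and the enclosed mass $r(1-e^{-\lambda})/2$.

The theorem also settles the convergence of the Euler-transformed series. For $a>0$ put $w=z/(z+a)$. Expanding (\ref{stieltjes}) gives
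\begin{equation}\label{euler}
u=a\sum_{j\ge1}w^j\int(1-a\tau)^{j-1}\,\dd\mu(\tau).
\end{equation}
If $a\le2z_0$, then $|1-a\tau|\le1$ on the support of $\mu$, so the series converges at every radius. If $a>2z_0$, the singular point $z=-z_0$ lies in $|w|<1$, so the series diverges at large radii. The choice $a=4$ is always allowed, and for $a\le z_0$ all the coefficients are positive. For $\delta=0$ this proves the convergence that Hunter \cite{hunter} found numerically for the isothermal sphere.

\section{Geodesics and circular motion of the particles}

A massive test particle in the equatorial plane has the constants of motion $L_t=e^\nu\dot t$ and $L_\varphi=r^2\dot\varphi$, where the dot denotes the derivative with respect to proper time. Its radial motion obeys
\[
e^{\nu+\lambda}\dot r^2=L_t^2-\Phi(r),\qquad \Phi=e^\nu\left(1+L_\varphi^2/r^2\right).
\]
Define
\begin{equation}
v^2=\frac r2\frac{\dd\nu}{\dd r}=\frac{1-S}{2S},\qquad
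\ell^2=\frac{r^2v^2}{1-v^2}=\frac{r^2(1-S)}{3S-1}.
\end{equation}
Here $S=1-4\delta z\,\dd u/\dd z$ is given by the theorem, since locally uniform convergence allows the convergents to be differentiated. Wherever $v<1$,
\[
\frac{\dd\Phi}{\dd r}=\frac{2e^\nu(1-v^2)}{r^3}\left(\ell^2-L_\varphi^2\right).
\]
So there is a circular orbit with $L_\varphi=\ell$ and locally measured speed $v$. It is stable if $\ell^2$ has positive derivative. From (\ref{Sprime}),
\begin{equation}\label{stab}
(\ln\ell^2)'=2\,\frac{S(1-S)(3S-2)+\gamma(\sigma+S)W}{(1-S)(3S-1)},
\end{equation}
which is positive whenever $2/3\le S<1$.

The complex bounds give this range of $S$ in a cold cloud. The harmonic function $\arg W$ vanishes on the real axis and is bounded by $\pi$ on $0<y<\pi/2$. The maximum principle for bounded functions on a strip gives $|\arg W|\le2y$. On the real axis, therefore,
\[
-2\le\frac{W'}{W}=3-\gamma+(\gamma-1)S-2\gamma W,
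\qquad\text{so that}\qquad S>\frac{\gamma-5}{\gamma-1}.
\]
If $c_s^2\le1/21$, then $\gamma\ge13$ and $S>2/3$ everywhere. In that case every radius carries a stable timelike circular orbit. Moreover $\ell$ increases from $0$ to $\infty$, so $\Phi$ has exactly one critical point for each $L_\varphi\ne0$, and it is a minimum. This range of $c_s$ includes all interstellar clouds. A related criterion for weakly relativistic collisionless matter is due to G\"unther, Rein and Straub \cite{gunther}.

The angular velocity of these orbits is $\Omega=\dd\varphi/\dd t=e^{\nu/2}v/r$. From $S\to\sigma$ we recover the asymptotics of the singular sphere,
\[
v^2\to\frac{2c_s^2}{1+c_s^2},\qquad
\frac{\ln\Omega}{\ln r}\to-\frac{1-c_s^2}{1+c_s^2}\qquad(r\to\infty).
\]
Since $\Omega$ is analytic and tends to zero, it is not constant on any interval. The circular orbits of a cold cloud do not form a rigid rotation.

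\section{Conclusions}

The regular relativistic isothermal sphere is given exactly by (\ref{solution}) and (\ref{cf}), at every radius and for every sound speed up to that of light. The coefficients are rational functions of $c_s^2$, and consecutive truncations are rigorous upper and lower bounds with geometrically decreasing error. The Newtonian isothermal function is the limiting case $\delta=0$. The solution is an infinite continued fraction in a parameter, which is consistent with the known absence of a Liouvillian first integral.

The stability of circular orbits asserted in \cite{barta} holds in the exact spacetime for $c_s^2\le1/21$; we do not claim that this constant is sharp. The vanishing surface pressure and the rigid rotation of that model do not carry over. Stability here refers to test particles, and the dynamical stability of the gas itself is not addressed.

\begin{thebibliography}{99}
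\bibitem{baker} G.~A. Baker and P. Graves-Morris, \emph{Pad\'e Approximants}, 2nd ed., Cambridge University Press (1996).
\bibitem{barta} D. Barta, Relativistic model for cold spherical interstellar gas clouds, arXiv:1708.05570.
\bibitem{buchdahl} H.~A. Buchdahl, Aust. J. Phys. \textbf{9}, 13 (1956).
\bibitem{chandra} S. Chandrasekhar, A limiting case of relativistic equilibrium, in \emph{General Relativity: Papers in Honour of J.~L. Synge}, Clarendon Press (1972).
\bibitem{collins} C.~B. Collins, J. Math. Phys. \textbf{26}, 2268 (1985).
\bibitem{gunther} S. G\"unther, G. Rein and C. Straub, A Birman--Schwinger principle in general relativity: linearly stable shells of collisionless matter surrounding a black hole, arXiv:2204.10620.
\bibitem{harko} T. Harko and M.~K. Mak, Exact power series solutions of the structure equations of the general relativistic isotropic fluid stars with linear barotropic and polytropic equations of state, arXiv:1607.06877.
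\bibitem{hunter} C. Hunter, Series solutions for polytropes and the isothermal sphere, Mon. Not. R. Astron. Soc. \textbf{328}, 839 (2001).
\bibitem{iacono} R. Iacono and J. Llibre, Liouvillian integrability of gravitating static isothermal fluid spheres, J. Math. Phys. \textbf{55}, 102501 (2014).
\bibitem{ivanov} B.~V. Ivanov, Integrable cases of gravitating static isothermal fluid spheres, arXiv:gr-qc/0107060.
\bibitem{klein} O. Klein, Ark. Mat. Astr. Fys. A \textbf{34}, no.~19 (1947).
\bibitem{loeffel} J.~J. Loeffel, A. Martin, B. Simon and A.~S. Wightman, Pad\'e approximants and the anharmonic oscillator, Phys. Lett. B \textbf{30}, 656 (1969).
\bibitem{luz} P. Luz, Series solutions to the TOV equations, arXiv:2605.00986.
\bibitem{pascual} P. Pascual, Astron. Astrophys. \textbf{60}, 161 (1977).
\bibitem{rendall} A.~D. Rendall and B.~G. Schmidt, Class. Quantum Grav. \textbf{8}, 985 (1991).
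\bibitem{saad} A.~S. Saad, M.~I. Nouh, A.~A. Shaker and T.~M. Kamel, Approximate analytical solutions to the relativistic isothermal gas spheres, Rev. Mex. Astron. Astrof\'{\i}s. \textbf{53}, 247 (2017).
\bibitem{schilling} R.~L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., De Gruyter (2012).
\end{thebibliography}

\end{document}
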